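# The Bochner–Krall problem for Sobolev and exceptional orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Sobolev orthogonal polynomials that are eigenfunctions of a differential operator of finite order. The order of the operator, the number of derivatives in the bilinear form and the moment functionals are all arbitrary. In large degrees the solutions are the Hermite polynomials and explicit determinants of Laguerre, Jacobi or Bessel polynomials. We also allow finitely many degrees to be missing, and prove that every such family is a Darboux transform of a classical one.

## 1. Introduction

Let $\mathcal P=\mathbb C[x]$, let $\mathcal P_n$ be the polynomials of degree at most $n$, and let $\mathcal P'$ be the dual of $\mathcal P$. Put $\partial=d/dx$ and $\mathcal D=\mathbb C(x)[\partial]$. A *Sobolev form* is a bilinear form
$$B(p,q)=\sum_{i=0}^M v_i\big(p^{(i)}q^{(i)}\big),\qquad v_i\in\mathcal P'. \tag{1.1}$$
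Every symmetric form $\sum v_{ij}(p^{(i)}q^{(j)})$ can be written in this way, because a symmetric polynomial in $\partial_1,\partial_2$ is a polynomial in $\partial_1+\partial_2$ and $\partial_1\partial_2$.

The form is *regular* if it has monic orthogonal polynomials $P_n$ of every degree $n\ge0$, with nonzero norms. A regular form is *Bochner–Krall* if all $P_n$ are eigenfunctions of one operator $L\in\mathcal D$ of order $N\ge1$. Finding these systems is the BKS$(N,M)$ problem of the survey [EKLW].

### Previous results

* For $M=0$ this is Krall's problem of 1938 [Kr]. Bochner [Bo] had treated $N=2$, and Kwon and Lee [KLe] treated compactly supported positive measures. Castillo and Shapiro [CS] recently solved the problem in full. Castillo [C] extended the solution to sequences with a recurrence of fixed length for multiplication by $x$. Both papers start from such a recurrence, which Sobolev orthogonal polynomials generally lack.

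* For $M\ge1$, Koekoek, Koekoek and Bavinck [KKB] studied the Laguerre form with added terms $p(0)q(0)$ and $p'(0)q'(0)$. They found an equation of finite order exactly when the Laguerre parameter is a nonnegative integer. Durán and de la Iglesia [DI1] constructed operators for general endpoint terms in the Laguerre and Jacobi cases. Classification results concern second-order operators; see Kwon and Littlejohn [KLi], and also [GM].

* When finitely many degrees are missing, García-Ferrero, Gómez-Ullate and Milson [GGM] proved that the second-order ("exceptional") families are Darboux transforms of classical ones. Kasman and Milson [KM] recently gave an exceptional orthogonal family of order four.

To my knowledge, no classification in unrestricted order was known for any $M\ge1$, or for exceptional orthogonal families with $M=0$. We settle both.

### Results

We normalize the classical functionals $u_{\mathbf a}$, operators $H_{\mathbf a}=\sigma\partial^2+\tau\partial$ and weights $w$ as in the table. Here $Z$ is the zero set of $\sigma$, and $\mathbf a=(a_c)_{c\in Z}$ is any complex vector.

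| type | $\sigma$ | $\tau$ | $w$ | $u_{\mathbf a}(x^m)$ |
|---|---|---|---|---|
| Hermite | $1$ | $-x$ | $e^{-x^2/2}$ | Gaussian moments |
| Laguerre | $x$ | $a_0-x$ | $x^{a_0-1}e^{-x}$ | $(a_0)_m$ |
| Bessel | $-x^2$ | $1-a_0x$ | $x^{a_0-2}e^{1/x}$ | $1/\Gamma(a_0+m)$ |
| Jacobi | $x(1-x)$ | $a_0-(a_0+a_1)x$ | $x^{a_0-1}(1-x)^{a_1-1}$ | $(a_0)_m/\Gamma(a_0+a_1+m)$ |

Let $\mathbf e_c$ be the unit vectors and put $|\mathbf a|=\sum a_c$. Write $\mathbf a>0$ if all $\operatorname{Re}a_c>0$. In that case $u_{\mathbf a}$ is regular, and $p_n$ denotes its monic orthogonal polynomials. The sign $\propto$ means equality up to a nonzero constant.

**Theorem A.** *Let $P_n$ be monic of degree $n$ and satisfy $LP_n=\lambda_nP_n$ for all large $n$, where $L\in\mathcal D$ has order $N\ge1$. The following are equivalent.*

1. *There is a Sobolev form $B$ with $B(P_n,P_m)=h_n\delta_{nm}$ and $h_n\ne0$ for all large $n,m$.*
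2. *After an affine change of variable, there are a classical family with $\mathbf a>0$, an operator $\Phi\in\mathcal D$, a polynomial $f$ and an integer $s$ such that*
$$L\Phi=\Phi f(H_{\mathbf a}),\qquad P_n\propto\Phi p_{n-s}\quad\text{for all large }n.$$

*In this case $N$ is even, and the leading coefficient of $L$ is a constant times $\sigma^{N/2}$.*

When no degree is missing, the answer is explicit. For $\mathbf a>0$ put $\mathcal N_c=\operatorname{span}\{u_{\mathbf a-j\mathbf e_c}:j\ge1\}$. An *endpoint space* is a space of functionals
$$\mathcal Q=\mathcal Pu_{\mathbf a}+\sum_{c\in Z}E_c,\qquad E_c\subset\mathcal N_c,\quad k_c=\dim E_c<\infty .$$
The sum is direct (Lemma 4). Let $\ell_1,\dots,\ell_k$ be a basis of $\sum E_c$.

**Theorem B.** *For a regular Sobolev form $B$ the following are equivalent.*

1. *$B$ is Bochner–Krall.*
2. *After an affine change of variable, the range $\{B(p,\cdot):p\in\mathcal P\}$ of $B$ is an endpoint space.*
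3. *After an affine change of variable, there is an endpoint space such that for all large $n$*
$$P_n\propto\begin{vmatrix}p_n(x)&p_{n-1}(x)&\cdots&p_{n-k}(x)\\ \ell_1(p_n)&\ell_1(p_{n-1})&\cdots&\ell_1(p_{n-k})\\ \vdots&&&\vdots\\ \ell_k(p_n)&\ell_k(p_{n-1})&\cdots&\ell_k(p_{n-k})\end{vmatrix}. \tag{1.2}$$

Laguerre and Jacobi determinants of this kind are known to be eigenfunctions of differential operators [GHH, GY, I, DI2]. The main new assertion is that the list (1.2) is exhaustive. The next theorem shows that generic members of the list do come from regular forms.

**Theorem C.** *Fix a classical type, $\mathbf b>0$, and integers $0\le k_c\le m$. Put $\mathbf a=\mathbf b+\mathbf k$. Let $E_c$ vary over the $k_c$-dimensional subspaces of $\operatorname{span}\{u_{\mathbf a-j\mathbf e_c}:1\le j\le m\}$. Outside a countable union of proper algebraic subsets, the endpoint space is the range of a regular Sobolev form. For real Laguerre or Jacobi data this form can be taken positive definite.*

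For the class of forms to which [KKB] belongs, we get a closed list.

**Corollary D.** *Let $B(p,q)=v(pq)+B_0(p,q)$ be regular, where $v\in\mathcal P'$ and $B_0$ is a symmetric finite combination of products $p^{(i)}(c)q^{(j)}(c')$ at arbitrary points. Then $B$ is Bochner–Krall if and only if, after an affine change of variable and scaling,*
$$B(p,q)=u_{\mathbf b}(pq)+\sum_{c\in Z}\sum_{i,j}M^c_{ij}\,p^{(i)}(c)q^{(j)}(c),$$
*where $M^c=0$ unless the type is Laguerre or Jacobi and $b_c$ is a positive integer.*

Taking $B_0=0$ recovers the solution of Krall's original problem in [CS]. Theorem A with $N=2$ recovers the intertwining theorem of [GGM] for orthogonal systems. Neither result is used below. For general Sobolev forms the integrality condition disappears, even for positive absolutely continuous measures (Section 7).

The proof replaces the missing recurrence by the differential module generated by the Stieltjes series of the $v_i$. Each singular point of this module forces the leading coefficient of $L$ to vanish to order at least $N/2$, while that coefficient has degree at most $N$. Estimates of this kind, for $M=0$ and polynomial coefficients, appear in [CS, §3.1]. Describing polynomial spaces by one-point conditions is an idea from [W] and [GGM].

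## 2. Preliminaries

Let $X^*$ denote the formal adjoint of $X$. The ring $\mathcal P[\partial]$ acts on $\mathcal P'$ by $(Xv)(p)=v(X^*p)$. A functional is *torsion* if a nonzero polynomial annihilates it. Equivalently, it is a finite combination of derivatives of point evaluations $\delta_c$.

We use the following standard facts for $\mathbf a>0$.

* Up to a scalar, $u_{\mathbf a}$ is the only solution of $\partial(\sigma u)=\tau u$. Also $w^{-1}H_{\mathbf a}^*w=H_{\mathbf a}$.
* $H_{\mathbf a}p_n=\mu_np_n$, where $\mu_n=-n$ (Hermite, Laguerre) or $\mu_n=-n(n+|\mathbf a|-1)$ (Bessel, Jacobi).
* The zeros of $p_n$ are simple.
* By the recurrence and structure relations, $p_{n+j}=q_0p_n+q_1p_n'$ for large $n$, with polynomials $q_0,q_1$ whose degrees are bounded in terms of $j$.

Let $F=\mathbb C((1/x))$, and let $\langle f,g\rangle$ be the coefficient of $x^{-1}$ in $fg$. Then $\langle Xf,g\rangle=\langle f,X^*g\rangle$ for $X\in F[\partial]$. The pairing identifies $F/\mathcal P$ with $\mathcal P'$, and rational functions represent exactly the torsion functionals. Choosing representatives of the $v_i$, we can write (1.1) as
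$$B(p,q)=\langle W_0p,q\rangle,\qquad W_0=\sum(-\partial)^iv_i\partial^i=W_0^*\in F[\partial].$$

For $0\ne X=\sum X_i\partial^i\in F[\partial]$ put $\deg X=\max(\deg X_i-i)$. Then $Xx^s=J(s)x^{s+\deg X}+\cdots$ with a nonzero polynomial $J$. Hence $\deg$ is additive on products. Moreover $\deg Xp\le\deg p+\deg X$, with equality when $\deg p$ is large.

At a finite point $c$, put $t=x-c$. For $0\ne X\in\mathbb C((t))[\partial]$ we have
$$Xt^s=I_X(s)\,t^{s-d}+\text{higher terms},\qquad d=d(X)=\max(i-\operatorname{ord}X_i).$$
The degree of the polynomial $I_X$ is the largest index attaining this maximum. Also $d(X^*)=d$ and $I_{X^*}(s)=I_X(d-1-s)$.

Until the end of Section 4, $L=\sum_{i\le N}A_i\partial^i$ and $P_n$ are as in Theorem A, and $A=A_N$. Comparing degrees gives $\deg L=0$. Thus $\deg A_i\le i$, and $\lambda_n=\lambda(n)$ for a polynomial $\lambda$. At infinity,
$$Lx^s=\lambda(s)x^s+\cdots,\qquad L^*x^s=\lambda(-1-s)x^s+\cdots. \tag{2.1}$$
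The polynomial $\lambda$ is nonconstant, because eigenspaces of $L$ are finite-dimensional.

**Lemma 1.** *Let $\Lambda$ be the $\mathcal P$-span of a basis of a finite-dimensional differential module over $\mathbb C(x)$, and let $X\in\mathcal D$. Let $Y^c$ be the set of $y\in\Lambda$ for which the coordinates of all $X^jy$ are regular at $c$. Suppose that*
$$Y=\bigcap_cY^c=\{y\in\Lambda: X^jy\in\Lambda\text{ for all }j\}$$
*has finite codimension in $\Lambda$. Then each $Y^c$ contains $(x-c)^m\Lambda$ for some $m$, and $Y\supset\chi\Lambda$ for some nonzero polynomial $\chi$.*

*Proof.* The space $Y^c$ is the common kernel of linear forms, each depending only on a finite jet of $y$ at $c$. It has finite codimension, so finitely many of these forms suffice. Finally, $Y^c=\Lambda$ for all but finitely many $c$. ∎

**Lemma 2.** *Let $X\ne0$ and $R$ lie in $\mathbb C((t))[\partial]$, with $RX=XL$ and $d=d(R)\ge1$.*

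(a) *$I_R$ has at least $d$ integer roots.*

(b) *Suppose also that $(XP_n)\log t+y_n$ is an eigenfunction of $R$ for all large $n$, where the $y_n\in\mathbb C((t))$ have orders bounded below. Then $I_R$ has at least $2d$ roots, counted with multiplicity.*

*Proof.* Put $\epsilon=0$ in (a) and $\epsilon=1$ in (b). Choose $m$ so that the eigenfunctions $XP_n$, and those in (b), lie in
$$\Lambda=\sum_{i\le\epsilon}t^{-m}\mathbb C[[t]]\log^it.$$
Call a linear form on $\Lambda$ *finite* if it is a finite combination of coefficients.

We claim that the finite forms killing all these eigenfunctions make up a finite-dimensional space. The span of the $P_n$ has finite codimension in $\mathcal P$, so it contains elements of every large order at $c$. The same then holds for the span of the $XP_n$. A finite form killing this span can therefore involve only boundedly many coefficients without logarithm. This proves the claim for $\epsilon=0$. For $\epsilon=1$ it remains to bound the forms involving only logarithmic coefficients, and the same argument applies to them.

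For $l<-m$, the coefficient of $t^l\log^it$ in $R^jy$ is a finite form in $y$ that kills the eigenfunctions. By the claim, all these forms vanish on $t^k\log^\epsilon t$ once $k$ is large. So $R^j(t^k\log^\epsilon t)\in\Lambda$ for all $j$. Now
$$R^jt^s=g_j(s)t^{s-jd}+\cdots,\qquad g_j(s)=\prod_{i<j}I_R(s-id),$$
and $R^j(t^s\log t)$ is the derivative of this expansion in $s$. If $k-jd<-m$, it follows that $g_j$ vanishes at $k$ to order at least $1+\epsilon$. Hence $I_R$ has at least $1+\epsilon$ roots in each residue class of $\mathbb Z$ modulo $d$. ∎

## 3. The weight is classical

In this section we assume condition 1 of Theorem A.

### Step 1. Dual eigenfunctions

Choose $n_0$ so that the hypotheses hold from $n_0$ on, and so that $\lambda(n)\ne\lambda(m)$ whenever $n\ge n_0$, $m\ge0$ and $m\ne n$. By (2.1), for $n\ge n_0$ there is $Q_n=x^{-n-1}+\cdots\in F$ with $L^*Q_n=\lambda_nQ_n$.

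Let $U=\{p\in\mathcal P:L^jp\in\mathcal P\text{ for all }j\}$. By Lemma 1, $U\supset\eta\mathcal P$ for some polynomial $\eta\ne0$. Its annihilator $U^\perp\subset F$ is stable under $L^*$, and
$$\mathcal P\subset U^\perp\subset\eta^{-1}\mathcal P.$$
We have $U=U_0\oplus\operatorname{span}\{P_n:n\ge n_0\}$, where $U_0=U\cap\mathcal P_{n_0-1}$. Let $g$ be the characteristic polynomial of $L$ on $U_0$. For $n,m\ge n_0$ we have $g(\lambda_n)\ne0$, $\langle Q_n,U_0\rangle=0$ and $\langle Q_n,P_m\rangle=\delta_{nm}$.

Put $W=g(L)^*W_0\,g(L)=W^*$. Testing against $U$ gives
$$WP_n-\tilde h_nQ_n\in U^\perp,\qquad \tilde h_n=g(\lambda_n)^2h_n\ne0. \tag{3.1}$$
Hence $WL-L^*W$ maps every $P_n$ to a rational function. Cramer's rule, applied to a nonzero Wronskian of the $P_n$, shows that $WL-L^*W\in\mathcal D$.

On the other hand, $W\notin\mathcal D$. Otherwise the $Q_n$ would be rational functions with a common denominator and degrees tending to $-\infty$.

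### Step 2. The coefficient module

Let $\bar W=\sum_{i\le r}z_i\partial^i$, with $z_r\ne0$, be obtained by reducing the coefficients of $W$ modulo $\mathbb C(x)$. Let $V\subset F/\mathbb C(x)$ be the $\mathbb C(x)$-span of the $z_i$.

We have $\bar WL=L^*\bar W$. The coefficient of $\partial^{N+r}$ shows that $N$ is even. The next coefficient gives
$$NA\,z_r'=\big(2A_{N-1}+(r-N)A'\big)z_r. \tag{3.2}$$
So $\mathbb C(x)z_r$ is stable under $\partial$. Factor it out and repeat. We find that $V$ is a differential module whose composition factors have dimension one.

Let $\phi$ be a nonzero $\mathcal D$-linear map from $V$ to a differential field extension of $\mathbb C(x)$. The operator $W_\phi=\sum\phi(z_i)\partial^i$ then satisfies
$$W_\phi\ne0,\qquad W_\phi^*=W_\phi,\qquad W_\phi L=L^*W_\phi. \tag{3.3}$$
Take for the field the meromorphic germs at a generic point. The maps $\phi$ then separate the points of $V$. A one-dimensional quotient of $V$ gives a map $\phi_0$ with $W_{\phi_0}\in w_0\mathcal D$, where $w_0'/w_0$ is rational.

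For every $\phi$, the formal pseudodifferential operator $W_{\phi_0}^{-1}W_\phi$ commutes with $L$. By Schur's theorem [S], the centralizer of $L$ is $\mathbb C((L^{-1/N}))$. The coefficients of $L^{\pm1/N}$ lie in $\mathbb C(x,A^{1/N})$. Therefore
$$\phi(V)\subset\sum_{j=0}^{N-1}\mathbb C(x)\,w_0A^{j/N}.$$
Thus $V$ embeds in a sum of one-dimensional differential modules, and so is itself a direct sum of such modules.

Accordingly, choose $S_1,\dots,S_\nu\in F$ whose classes form a basis of $V$, with
$$S_i'=\omega_iS_i+\theta_i,\qquad\omega_i,\theta_i\in\mathbb C(x).$$
Write $W\equiv\sum S_iW_i \pmod{\mathcal D}$ with $W_i\in\mathcal D$. By (3.1),
$$\tilde h_nQ_n=\sum_iS_i\,W_iP_n+R_n, \tag{3.4}$$
where the $R_n$ are rational with a common denominator.

Let $w_i\neq0$ solve $w_i'=\omega_iw_i$. Apply (3.3) to the map sending $S_i$ to $w_i$ and the other $S_j$ to $0$. It shows that $w_iW_i$ is nonzero and symmetric, hence of even order, and that
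$$W_iL=L_iW_i,\qquad L_i=w_i^{-1}L^*w_i=\sum_j(-\partial-\omega_i)^jA_j. \tag{3.5}$$
The leading coefficient of $w_iW_i$ satisfies (3.2), with $r$ equal to the order of $W_i$. Consequently
$$w_i/w_j\in\mathbb C(x)\,A^{2l/N}\quad\text{for some }l\in\mathbb Z. \tag{3.6}$$

### Step 3. Counting singularities

Let $Z$ now denote the finite set of points $c$ at which, for some $i$, either $w_i$ is not meromorphic or $\theta_i/w_i$ has a nonzero residue. Let $1+\rho_c$ be the larger of $1$ and the pole order of $\omega_i$ at $c$. Let $\rho_\infty=\max(0,1+\deg\omega_i)$. By (3.6), these numbers do not depend on $i$. Put $\sigma=\prod_{c\in Z}(x-c)^{1+\rho_c}$. Step 4 will identify $Z$ and $\sigma$ with those of the table.

**Lemma 3.** *$A$ is a polynomial divisible by $\sigma^{N/2}$, and $\deg A\le N-\rho_\infty N/2$.*

*Proof.* Fix any point $c$ and put $d=d(L)$. Lemma 2(a) with $X=1$ gives $d\le\deg I_L\le N$; for $d\le 0$ this is trivial. Thus $\operatorname{ord}_cA\ge N-d\ge0$, and $A$ is a polynomial. Now let $c\in Z$.

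*Case 1: $\rho_c>0$.* Give $t$ weight $-1$ and $\partial$ weight $1+\rho_c$. The associated graded ring is the commutative domain $\mathbb C[t^{\pm1},\xi]$. Let $\Sigma(\xi)$ be the symbol of $L$, and let $\omega^0$ be the leading term of $\omega_1$. By (3.5), $\Sigma(\xi)=\Sigma(-\xi-\omega^0)$. So $\Sigma$ vanishes to the same order $j$ at $0$ and at $-\omega^0$. Hence $j\le N/2$, and $A_j\partial^j$ is a term of maximal weight.

Compare this term with the term of index $i=\deg I_L$:
$$\rho_cj+d\ \ge\ (1+\rho_c)j-\operatorname{ord}A_j\ \ge\ \rho_ci+d.$$
Thus $j\ge i\ge d$, and $\operatorname{ord}A_j\ge j-d\ge0$. Comparison with $A\partial^N$ now gives
$$\operatorname{ord}A\ge(1+\rho_c)(N-j)\ge(1+\rho_c)N/2.$$

In the other two cases $\rho_c=0$. It suffices to prove $2d\le N$, so we may assume $d\ge1$.

*Case 2: some $w_i$ is $t^\alpha$ times a unit, with $\alpha\notin\mathbb Z$.* Then $d(L_i)=d$ and $I_{L_i}(s)=I_L(d-1-\alpha-s)$. Apply Lemma 2(a) to (3.5). It shows that $I_L$ has $d$ noninteger roots in addition to its $d$ integer roots. So $2d\le N$.

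*Case 3: all $w_i$ are meromorphic at $c$.* Then the residues $\kappa_i$ of $\theta_i/w_i$ are not all zero. The assignments $1\mapsto1$ and $S_i\mapsto w_i\int\theta_i/w_i$ define a $\mathcal D$-linear map
$$\mathbb C(x)\oplus\bigoplus_i\mathbb C(x)S_i\longrightarrow\mathbb C((t))[\log t].$$
By (3.4), it sends $\tilde h_nQ_n$ to an eigenfunction $(XP_n)\log t+y_n$ of $L^*$. Here $X=\sum\kappa_iw_iW_i$, and the orders of the $y_n$ are bounded below. By (3.3), $X\ne0$ and $L^*X=XL$. Lemma 2(b) gives $2d\le N$.

Finally consider infinity. If $\rho_\infty=0$, the bound is $\deg A\le N$, which we know. Otherwise give $x$ weight $1$ and $\partial$ weight $\rho_\infty-1$. As in Case 1, some term $A_j\partial^j$ with $j\le N/2$ has maximal weight. Since $\deg A_j\le j$,
$$\deg A+(\rho_\infty-1)N\le\rho_\infty j\le\rho_\infty N/2.\qquad∎$$

In particular, $\deg\sigma+\rho_\infty\le2$.

### Step 4. The Pearson equation

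We may multiply each $S_i$ by a nonzero rational function, and add a rational function to it. These changes preserve (3.4)–(3.6) and $Z$. We use them in three stages.

First make $w_i$ holomorphic and nonzero off $Z$. Next, at each pole $c\notin Z$ of $\theta_i$, subtract from $S_i$ the principal part of the meromorphic germ $w_i\int\theta_i/w_i$. After this, $\theta_i$ has poles only in $Z$. Finally multiply $S_i$ by $\prod_{c\in Z}(x-c)^{m_{ic}}$ with large exponents, so that $\theta_i$ becomes a polynomial.

The functional $u_i$ represented by $S_i$ is not torsion. It satisfies
$$\partial(\sigma u_i)=\tau_iu_i,\qquad \tau_i=\sigma'+\sigma\omega_i\in\mathcal P,\qquad\deg\tau_i\le\deg\sigma+\rho_\infty-1.$$
Suppose $\deg\sigma+\rho_\infty\le1$. Then $\tau_i$ is constant, and $u_i(\sigma p'+\tau_ip)=0$ for all $p$. If $\sigma=1$, this forces $u_i=0$. If $\sigma=x-c$, it gives $(m+\tau_i)u_i((x-c)^m)=0$ for all $m$, so $u_i$ is torsion. Both are impossible.

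Hence $\deg\sigma+\rho_\infty=2$, and Lemma 3 gives $A\propto\sigma^{N/2}$. There are four possibilities: $\sigma$ is constant, is linear, has a double root, or has two simple roots. After an affine change of variable, $w_i$ is respectively a Hermite, Laguerre, Bessel or Jacobi weight. Its parameters have positive real parts when the $m_{ic}$ are large.

By (3.6), the ratios $w_i/w_j$ are now rational, with zeros and poles only in $Z$. So we can choose the $m_{ic}$ to make all $\omega_i$ equal. The $u_i$ then satisfy the same classical Pearson equation and are proportional. Therefore $\nu=1$.

We make the affine change once and for all. We have found a representative $S$ of a classical functional $u=u_{\mathbf a}$, $\mathbf a>0$, and an operator $0\ne W_1\in\mathcal D$, such that
$$\tilde h_nQ_n=S\,W_1P_n+R_n,\qquad W_1L=(w^{-1}L^*w)W_1,\qquad S'-\frac{w'}{w}S\in\mathcal P. \tag{3.7}$$
Put $e=\deg W_1$. If $Z\ne\emptyset$ we may assume that $e$ is even, by replacing $S$ with a multiple of $xS$ if necessary.

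## 4. Proof of Theorem A

**1 ⇒ 2.** Enlarge $\eta$ so that all $Q_n$ lie in $\Lambda=\eta^{-1}(\mathcal PS\oplus\mathcal P)$, and put
$$Y=\{y\in\Lambda:(L^*)^jy\in\Lambda\text{ for all }j\}.$$
For rational $q,q_0$, call $\deg q$ the *height* of $qS+q_0$. By (3.7), $\deg(w^{-1}L^*w)=0$, so $L^*$ does not raise heights. Also $Q_n$ has height $n+e$ for $n\ge n_1$, say.

The space $Y$ contains $U^\perp\supset\mathcal P$ and all the $Q_n$. It therefore has finite codimension in $\Lambda$, and Lemma 1 gives $Y\supset\chi\Lambda$. Moreover
$$Y=Y_{\rm low}\oplus\operatorname{span}\{Q_n:n\ge n_1\},$$
where $Y_{\rm low}$ consists of the elements of height less than $n_1+e$. The quotient $Y_{\rm low}/U^\perp$ is finite-dimensional, so $L^*-\lambda_n$ is invertible on it for large $n$. For such $n$ we get $\langle Y_{\rm low},P_n\rangle=0$. Hence, for large $n$,
$$\langle y,P_n\rangle=0\quad\text{for all }y\in Y\text{ of height less than }n+e. \tag{4.1}$$

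Taking $y=\chi qS$ gives $u(\chi P_nq)=0$ for $\deg q<n+e-\deg\chi$. So $\chi P_n$ is a combination of $p_{n+j}$ with $|j|$ bounded.

Next we find a polynomial $f$ and an integer $s$ with $\lambda(n)=f(\mu_{n-s})$. For Hermite and Laguerre take $s=0$. For Bessel and Jacobi, $wW_1P_n$ is an eigenfunction of $L^*$ with exponent $n+e+|\mathbf a|-2$ at infinity. By (2.1), $\lambda(n)=\lambda(1-|\mathbf a|-e-n)$. This symmetry says that $\lambda(n)$ is a polynomial in $\mu_{n-s}$ with $s=-e/2$.

Write $H=H_{\mathbf a}$. By the facts in Section 2, $P_n=\Psi_np_{n-s}$ for large $n$, where $\Psi_n$ lies in a fixed finite-dimensional space $\mathcal F\subset\mathcal D$ of operators of order at most one.

For $\Psi\in\mathcal F$, let $r_z(\Psi)$ be the remainder of $(L-f(z))\Psi$ on right division by $H-z$. It is linear in $\Psi$ and polynomial in $z$, so it lies in a fixed finite-dimensional space of operators of order at most one. For $z=\mu_{n-s}$, the operator $r_z(\Psi_n)$ kills $p_{n-s}$, which has $n-s$ simple zeros. It is therefore zero for large $n$.

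So $r_z$ has a nonzero kernel for infinitely many $z$. It follows that it has a nonzero kernel vector $\sum_i z^i\Phi_i$ that is polynomial in $z$, with $\Phi_i\in\mathcal F$. Put $\Phi=\sum\Phi_iH^i$. This operator is nonzero, because its nonzero summands have distinct orders. We have $L\Phi p_m=f(\mu_m)\Phi p_m$ for all $m$, so $L\Phi=\Phi f(H)$.

Comparing leading terms gives $\lambda(m+\deg\Phi)=\lambda(m+s)$ for large $m$, so $\deg\Phi=s$. Subtract from $\Phi p_{n-s}$ the multiple of $P_n$ with the same leading term. The difference satisfies $Ly=\lambda(n)y$, has degree less than $n$, and has a denominator independent of $n$. If it is nonzero, its degree $j$ is bounded below and $\lambda(j)=\lambda(n)$. This is impossible for large $n$. Hence $P_n\propto\Phi p_{n-s}$.

**2 ⇒ 1.** The operator $f(H)$ preserves the finite-dimensional kernel of $\Phi$ on germs at a generic point. Hence $g(f(H))=G\Phi$ for some nonzero polynomial $g$ and some $G\in\mathcal D$. Then $GP_n\propto p_{n-s}$ for large $n$. Choose a polynomial $\eta\neq0$ with $\eta G\in\mathcal P[\partial]$, and a functional $v$ with $\eta^2v=u_{\mathbf a}$. The Sobolev form $B(p,q)=v(\eta Gp\cdot\eta Gq)$ satisfies condition 1. ∎

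## 5. Endpoint spaces

Fix a classical type and $\mathbf a>0$, and write $u=u_{\mathbf a}$. Put $t_0=x$ and $t_1=1-x$. Define
$$T_0=\partial\ \ \text{(Laguerre)},\qquad T_0=-\partial\circ x\ \ \text{(Bessel)},\qquad T_0=\partial\circ(1-x),\ \ T_1=-\partial\circ x\ \ \text{(Jacobi)}.$$
The following identities hold for all parameters, and are checked directly from the table:
$$t_cu_{\mathbf b}=b_c\,u_{\mathbf b+\mathbf e_c}\quad\text{(for Bessel the factor is }1\text{ instead of }b_c), \tag{5.1}$$
$$T_cu_{\mathbf b}\in u_{\mathbf b-\mathbf e_c}+\mathbb Cu_{\mathbf b}, \tag{5.2}$$
$$H_{\mathbf b}^*u_{\mathbf b}=0,\qquad H^*_{\mathbf b}=H^*_{\mathbf b'}+\sum_c(b'_c-b_c)T_c. \tag{5.3}$$

For $\mathbf b\in\mathbf a+\mathbb Z^Z$ let $\mathcal M(\mathbf b)=\operatorname{span}\{u_{\mathbf b+\mathbf j}:\mathbf j\in\mathbb Z_{\ge0}^Z\}$, and let $\mathcal M$ be the union of these spaces. By (5.1), $\mathcal M(\mathbf b)$ is a $\mathcal P$-module, and it equals $\mathcal Pu_{\mathbf b}$ when $\mathbf b>0$. By (5.2), $T_c\mathcal M(\mathbf b)\subset\mathcal M(\mathbf b-\mathbf e_c)$.

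**Lemma 4.**

(a) *$\mathcal M$ is a $\mathcal P[\partial]$-module.*

(b) *Each $\mathcal M(\mathbf b)/\mathcal M(\mathbf b+\mathbf e_c)$ has dimension one. For $\mathbf k\in\mathbb Z_{\ge0}^Z$ the functionals $u_{\mathbf a-j\mathbf e_c}$, with $c\in Z$ and $1\le j\le k_c$, form a basis of $\mathcal M(\mathbf a-\mathbf k)/\mathcal Pu$.*

(c) *$K=H_{\mathbf b}^*$ preserves $\mathcal M(\mathbf b)$. Fix $c$ and put $\mathcal M_j=\mathcal M(\mathbf b+j\mathbf e_c)$. Then $K\mathcal M_j\subset\mathcal M_{j-1}$. The operator $T_c$ induces an isomorphism $\mathcal M_j/\mathcal M_{j+1}\to\mathcal M_{j-1}/\mathcal M_j$, and $K$ induces $j$ times this map.*

(d) *For Laguerre and Jacobi, the torsion elements of $\mathcal M$ are the combinations of derivatives of those $\delta_c$ with $c\in Z$ and $a_c\in\mathbb Z$. For Hermite and Bessel, $\mathcal M$ is torsion-free.*

*Proof.* (a) For Hermite, $\partial u=-xu$. For Laguerre, $\partial=T_0$. For Jacobi, $\partial=T_0-T_1$. For Bessel, $\partial+H_{\mathbf a}^*$ is a polynomial in $T_0$, and $H_{\mathbf a}^*$ preserves $\mathcal M$ by (5.3).

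(b) The dimension is at most one. This is clear for Laguerre and Bessel. For Jacobi use $u_{\mathbf b}=b_0u_{\mathbf b+\mathbf e_0}+b_1u_{\mathbf b+\mathbf e_1}$. It shows that, modulo $\mathcal M(\mathbf b+\mathbf e_0)$, each $u_{\mathbf b+j\mathbf e_1}$ is a multiple of the next. The case $c=1$ is symmetric.

Since $\mathbf a$ may be increased at will, both assertions follow once the $u_{\mathbf a-j\mathbf e_c}$ are independent modulo $\mathcal Pu$. For Laguerre, the moment generating functions $(1-z)^{-a_0-j}$, $j\in\mathbb Z$, are independent. In the other cases consider $v(x^m)/u(x^m)$ as $m\to\infty$. This ratio is bounded for $v\in\mathcal Pu$. For Bessel it grows like $m^j$ when $v=u_{\mathbf a-j\mathbf e_0}$. For Jacobi it grows like $m^j$ when $v=u_{\mathbf a-j\mathbf e_1}$, and is bounded when $v=u_{\mathbf a-j\mathbf e_0}$. So a relation cannot involve the $u_{\mathbf a-j\mathbf e_1}$. By the symmetry $x\mapsto1-x$, it cannot involve the $u_{\mathbf a-j\mathbf e_0}$ either.

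(c) By (5.3), $Ku_{\mathbf b'}=\sum_{c'}(b'_{c'}-b_{c'})T_{c'}u_{\mathbf b'}$. The term that lowers the coordinate $c'$ is absent when $b'_{c'}=b_{c'}$. All assertions now follow from (5.2) and (b).

(d) By (b) and (5.1), $\mathcal M/\mathcal Pu\cong\bigoplus_c\mathcal N_c$ is a torsion $\mathcal P$-module, and $\mathcal N_c$ is its primary component at $c$. If a torsion element of $\mathcal M$ involves the point $c$, then $\delta_c\in\mathcal M$. As $\mathcal Pu$ is torsion-free, $c\in Z$ and $\delta_c\in\mathcal Pu\oplus\mathcal N_c$. This space has the basis $u_{\mathbf a+j\mathbf e_c}$, $j\in\mathbb Z$. By (5.1), $t_c$ is injective on it unless the type is Laguerre or Jacobi and $a_c\in\mathbb Z$. In that case $u_{\mathbf a-a_c\mathbf e_c}\propto\delta_c$, and (a) supplies the derivatives. ∎

In the Jacobi case, a *cutoff* is a polynomial $\varepsilon$ that agrees to sufficiently high order with $1$ at $x=0$ and with $0$ at $x=1$. The primary decomposition gives the following test.

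**Criterion (E).** A space $\mathcal Q$ with $\mathcal Pu\subset\mathcal Q\subset\mathcal M$ and $\dim\mathcal Q/\mathcal Pu<\infty$ is always an endpoint space in the Hermite, Laguerre and Bessel cases. In the Jacobi case it is one if and only if it is stable under cutoffs.

Let $S$ represent $u$. Every $v\in\mathcal M$ is represented by $qS+q_0$ with $q,q_0\in\mathcal P[1/\sigma]$. Write $q=v/u$, and again call $\deg q$ the height of $v$. For $X\in\mathcal P[\partial]$ we have $(Xv)/u=w^{-1}Xw\,(v/u)$. Hence the $T_c$ and $H_{\mathbf a}^*$ do not raise heights, and by (5.3) neither does $H_{\mathbf b}^*$.

Elements of $\mathcal N_c$ have negative height. So for an endpoint space $\mathcal Q$ and $n\ge k$,
$$\mathcal Q_n:=\mathcal P_{n-k}u\oplus\bigoplus_cE_c=\{v\in\mathcal Q:\text{ the height of }v\text{ is at most }n-k\}$$
has dimension $n+1$.

**Lemma 5.** *For every endpoint space there is $L\in\mathcal P[\partial]$ of positive order with $L\mathcal P_n\subset\mathcal P_n$ for all $n$, and $L^*\mathcal Q_n\subset\mathcal Q_n$ for $n\ge k$.*

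*Proof.* Put $\mathbf b=\mathbf a-\mathbf k$ and $K=H_{\mathbf b}^*$. Choose $m$ with $E_c\subset\mathcal M(\mathbf a-m\mathbf e_c)$ for all $c$, and put $\mathbf m=(m)_{c\in Z}$. For a vector $\mathbf j$ of nonnegative integers let
$$\mathcal T(\mathbf j)=\{1\}\cup\{T_c^i:c\in Z,\ 1\le i\le j_c\}.$$
This set has $|\mathbf j|+1$ elements. By Lemma 4(c), the following are free $\mathbb C[K]$-modules of rank one:

* the quotient $\mathcal A_c=\bigcup_j\mathcal M(\mathbf b-j\mathbf e_c)\big/\mathcal M(\mathbf b)$;
* the space $\mathcal B_c$ of linear forms on $\mathcal M(\mathbf b)$ that vanish on some $\mathcal M(\mathbf b+j\mathbf e_c)$.

First consider
$$X_1=\sum_{T\in\mathcal T(\mathbf k)}\varphi_T(K)\,T,$$
with unknown polynomials $\varphi_T$. It maps $\mathcal Pu$ into $\mathcal M(\mathbf b)$. For $\ell\in E_c$ each $T\ell$ defines an element of $\mathcal A_c$. So the condition $X_1\ell\in\mathcal M(\mathbf b)$ is one homogeneous linear equation over $\mathbb C[K]$. There are $k$ equations and $k+1$ unknowns. A nontrivial solution gives $X_1\mathcal Q\subset\mathcal M(\mathbf b)$.

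Next consider
$$X_2=\sum_{T\in\mathcal T(\mathbf m-\mathbf k)}T\,\psi_T(K).$$
It maps $\mathcal M(\mathbf b)$ into $\mathcal M(\mathbf a-\mathbf m)$. In the latter space, $\mathcal Q$ is cut out by $|\mathbf m-\mathbf k|$ linear forms $\zeta$. Each depends only on the $\mathcal N_c$-component for a single $c$, and so vanishes on $\mathcal M(\mathbf a-\mathbf m+m\mathbf e_c)$. Hence $\zeta\circ T$ vanishes on $\mathcal M(\mathbf b+m\mathbf e_c)$ and belongs to $\mathcal B_c$. Thus $\zeta\circ X_2=0$ is one homogeneous linear equation over $\mathbb C[K]$. Again there is one more unknown than there are equations. A nontrivial solution gives $X_2\mathcal M(\mathbf b)\subset\mathcal Q$.

Both operators are nonzero, because the products $TK^j$, with $T=1$ or $T=T_c^i$, have linearly independent symbols:

* For Laguerre, the principal symbols of $T_0$ and $K$ are $\xi$ and $x\xi^2$.
* For Jacobi, those of $T_0$ and $T_1$ are algebraically independent, and that of $K$ is minus their product.
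* For Bessel, give $x$ weight $-1$ and $\partial$ weight $3/2$. The symbols of $T_0$ and $K$ are then $-x\xi$ and $-\xi$.
* For Hermite, only the powers of $K$ occur.

Now take $L=(X_2KX_1)^*$. It has positive order. It is a noncommutative polynomial in $H_{\mathbf b}$ and the $T_c^*$, so it does not raise degrees. Its adjoint preserves $\mathcal Q$ and does not raise heights. ∎

## 6. Proofs of Theorems B and C and Corollary D

### Theorem B

**1 ⇒ 2.** The operator $L$ preserves $\mathcal P$, so it has polynomial coefficients and $U=U^\perp=\mathcal P$. We use $S,\Lambda,Y,\chi$ from Section 4.

The range $\mathcal Q$ of $B$ consists of the functionals that kill all but finitely many $P_n$. By (4.1), $Y/\mathcal P\subset\mathcal Q$. The subspace $\mathcal Q'=(Y/\mathcal P)\cap\mathcal M$ is stable under $L^*$ and contains $\chi\mathcal Pu$.

The space $\mathcal Q$ is the direct sum of finite-dimensional eigenspaces of $L^*$, which are dual to the eigenspaces of $L$ in $\mathcal P$. So a proper $L^*$-stable subspace of $\mathcal Q$ annihilates some polynomial $p\ne0$. For $\mathcal Q'$ this would give $p\chi u=0$, which is impossible. Hence
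$$\mathcal Q=Y/\mathcal P\subset\mathcal M.$$
In particular, every element of $Y$ has coordinates in $\mathcal P[1/\sigma]$ with respect to $S,1$.

By (3.7), any element of $\Lambda$ with such coordinates lies in $Y^c$ for all $c\notin Z$. Apply Lemma 1 at the points of $Z$. It gives $\sigma^m\mathcal PS\subset Y$ for some $m$. In the Jacobi case it also gives $\varepsilon Y\subset Y$ for cutoffs $\varepsilon$, because $\varepsilon y-y\in x^m\Lambda$ and $\varepsilon y\in(x-1)^m\Lambda$.

Now $\sigma^m\mathcal Pu=\mathcal Pu_{\mathbf a'}$ for some $\mathbf a'>0$, and this space has finite codimension in $\Lambda/\mathcal P$. By (E), applied with $\mathbf a'$, the range is an endpoint space.

**2 ⇒ 3.** Write $B(p,\cdot)=\sum_jp^{(j)}\tilde v_j$. Taking $p=1,x,x^2,\dots$ shows that all $\tilde v_j$ lie in $\mathcal M$. So $p\mapsto B(p,\cdot)/u$ is a nonzero operator in $\mathcal D$, of some degree $e$.

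For large $n$, the bijection $p\mapsto B(p,\cdot)$ therefore maps $\mathcal P_n$ onto the elements of $\mathcal Q$ of height at most $n+e$. Counting dimensions gives $e=-k$. Thus $B(\mathcal P_n,\cdot)=\mathcal Q_n$.

It follows that $P_n$ spans the subspace of $\mathcal P_n$ annihilated by $\mathcal Q_{n-1}$. That subspace consists of the combinations of $p_n,\dots,p_{n-k}$ killed by $\ell_1,\dots,\ell_k$. So the matrix $(\ell_i(p_{n-j}))$ has rank $k$, and (1.2) holds.

**3 ⇒ 1.** For $n\ge n_0$ the determinant is nonzero, so $P_n$ spans the subspace of $\mathcal P_n$ annihilated by $\mathcal Q_{n-1}$. The operator $L$ of Lemma 5 preserves this line. Let $g$ be the characteristic polynomial of $L$ on $\mathcal P_{n_0}$. Then $g(L)$ has positive order, and every $P_n$, $n\ge0$, is an eigenfunction of it. ∎

**Two consequences.** Let $B$ be Bochner–Krall.

First, $\tilde v_{2M}=\pm v_M$. Descending induction and Lemma 4(a) show that all $v_i$ in (1.1) lie in $\mathcal M$. So they are finite combinations of classical functionals of one type, with parameters differing by integers. This is the Sobolev analogue of Magnus' conjecture, proved for $M=0$ in [CS].

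Second, $\sigma^m\mathcal Q\subset\mathcal Pu$ for some $m\geq1$. Hence $\sigma^m\mathcal Q_n\subset\mathcal Q_{n+m\deg\sigma}$, and for large $n$ the polynomial $\sigma^mP_n$ is a combination of the $P_{n+j}$ with $|j|\le m\deg\sigma$. In the Hermite case $P_n=p_n$ for large $n$. Thus the differential equation always forces a recurrence of fixed length.

### Theorem C

Since $\mathbf b>0$, the form $qu_{\mathbf b}\mapsto q(c)$ generates $\mathcal B_c$. Write the linear system for $X_2$ in Lemma 5 using these generators, and take for the $\psi_T$ its signed maximal minors.

The operator $G=X_2^*$ is triangular on monomials. Its diagonal entries $\gamma_n$ are multilinear and alternating in the forms $\zeta$ attached to each $c$. Thus $\gamma_n=0$ is an algebraic condition on the subspaces $E_c$.

This condition is proper. To see this, take $\mathcal Q=\mathcal M(\mathbf b)$. It is cut out by the coordinates $\zeta_{c,i}$ of $u_{\mathbf a-(k_c+i)\mathbf e_c}$, $1\le i\le m-k_c$. By Lemma 4, $\zeta_{c,i}\circ T$ vanishes on $\mathcal M(\mathbf b)$ unless $T=T_c^j$ with $j\ge i$. For $j=i$ it is a nonzero constant times the generator. So the column $T=1$ is zero, and the other columns form a triangular matrix with nonzero constant diagonal. Hence $G$ is a nonzero constant for this $\mathcal Q$.

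Whenever all $\gamma_n\ne0$, the operator $G$ is bijective on each $\mathcal P_n$. The Sobolev form
$$B(p,q)=u_{\mathbf b}(Gp\cdot Gq)$$
is then regular. The functional $B(p,\cdot)=X_2\big((Gp)u_{\mathbf b}\big)$ lies in $\mathcal Q$ and has height at most $\deg p-k$. By dimension, $B(\mathcal P_n,\cdot)=\mathcal Q_n$ for $n\ge k$, so the range is $\mathcal Q$. For real Laguerre or Jacobi data, $G$ is real and $u_{\mathbf b}$ is positive definite. ∎

### Corollary D

Suppose $B$ has the stated form. Regularity implies that $u_{\mathbf b}$ is not torsion. For large $m$ we have $B(\sigma^m\mathcal P,\cdot)=\sigma^m\mathcal Pu_{\mathbf b}=\mathcal Pu_{\mathbf a}$ with $\mathbf a>0$. This space has finite codimension in the range. The range lies in $\mathcal M$ by Lemma 4(d). In the Jacobi case it is stable under cutoffs, since $B(p,\varepsilon q)=B(\varepsilon p,q)$. By (E) and Theorem B, the form is Bochner–Krall.

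Conversely, suppose the range $\mathcal Q$ is an endpoint space. Modulo torsion, $B(p,\cdot)=pv$. Hence
$$B(p,\cdot)/u=pR,\qquad R=B(1,\cdot)/u\in\mathcal P[1/\sigma]. \tag{6.1}$$
Since $u\in\mathcal Q$, the function $1/R$ is a polynomial. So $R\propto\prod t_c^{-j_c}$ with $j_c\ge0$.

For Laguerre and Jacobi, (5.1) gives
$$u_{\mathbf a-j\mathbf e_c}/u=(a_c-1)\cdots(a_c-j)\,t_c^{-j}.$$
Thus $j_c<a_c$ whenever $a_c$ is an integer. In all four types it follows that $R\propto u_{\mathbf b}/u$ with $\mathbf b=\mathbf a-\mathbf j$. After scaling, $v-u_{\mathbf b}$ is torsion, and we absorb it into $B_0$.

Now every $B_0(p,\cdot)$ is a torsion element of $\mathcal M$. By Lemma 4(d) and symmetry, $B_0$ involves only the permitted endpoints.

It remains to exclude terms that mix the two Jacobi endpoints. For a cutoff $\varepsilon$, the functional $q\mapsto B(p,\varepsilon q)-B(\varepsilon p,q)$ is torsion, and it lies in $\mathcal Q$ by (E). By (6.1), $\mathcal Q$ has no nonzero torsion element. So $B_0(p,\varepsilon q)=B_0(\varepsilon p,q)$ for all $p,q$, which forces the mixed terms to vanish. ∎

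## 7. An example without integrality

For any real $\alpha>-1$ and $\gamma\ge0$, consider the inner product
$$B(p,q)=\int_0^\infty\big[(\alpha+2+\gamma x)\,pq+x^2p'q'\big]\,x^\alpha e^{-x}\,dx .$$
Integration by parts shows that $B(p,\cdot)$ has density $r(x)x^\alpha e^{-x}$, where
$$r=(\alpha+2+\gamma x)p-x(\alpha+2-x)p'-x^2p''.$$
We have $(\alpha+2)r'(0)=\gamma r(0)$ and $\deg r\le\deg p+1$.

Put $y_j=u_{\alpha+2+j}$ and $\kappa=\gamma(\alpha+1)/(\alpha+2)$. Counting dimensions shows that the range of $B$ is the endpoint space
$$\mathcal Q=\mathcal Py_1\oplus\mathbb C(y_{-1}+\kappa y_0).$$
So $B$ is Bochner–Krall for every $\alpha>-1$.

In fact an operator of order four suffices:
$$L=H^2-(2\kappa+1)H+2\partial-2\partial^2,\qquad H=x\partial^2+(\alpha+2-x)\partial .$$
From $\partial y_j=y_{j-1}-y_j$ and $H^*y_j=j\,\partial y_j$ we get
$$L^*y_j=(j+1)(j-2)\,y_{j-2}-2(j^2+\kappa j-1)\,y_{j-1}+j(j+2\kappa+1)\,y_j .$$
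Thus $L^*$ preserves each space $B(\mathcal P_n,\cdot)=\operatorname{span}\{y_{-1}+\kappa y_0,\,y_1,\dots,y_n\}$. Therefore
$$LP_n=n(n+2\kappa+1)P_n\qquad(n\ge0).$$
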